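\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PW}{\mathit{PW}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem*{main}{Main Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\numberwithin{equation}{section}

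\title{Strict Density Inequalities for Paley--Wiener Spaces\\ on Siegel CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sampling and interpolation in the Paley--Wiener spaces of CR functions on a Siegel CR manifold of positive CR dimension. We prove that, in $L^2$, the necessary density conditions of Landau type are always strict. Hence these spaces, unlike the classical Paley--Wiener space, never have a Riesz basis of reproducing kernels. The same inequalities hold in $L^p$, $1\le p\le\infty$, on every Heisenberg group and, in general, whenever the spectrum lies in a polyhedral cone of positive semidefinite frequencies.

\smallskip
2020 Mathematics Subject Classification: 32A15, 32V20, 42C15, 43A80, 94A20.

Keywords: Paley--Wiener spaces, quadric CR manifolds, Heisenberg group, sampling, interpolation, critical density.
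\end{abstract}

\section*{Introduction}

The subject of this paper is sampling and interpolation for band-limited CR functions on quadric submanifolds of $\C^{n+m}$. Our aim is to decide whether a sampling or an interpolating set can have exactly the critical density.

The model case is the real line. Consider the functions in $L^2(\R)$ whose Fourier transform is supported in a compact interval $K$. Sampling sets for this space have density at least $\abs{K}/2\pi$, and interpolating sets have density at most $\abs{K}/2\pi$. Neither inequality is strict, since an arithmetic progression of that density is both sampling and interpolating. The Fock space behaves in the opposite way: there, the critical density is never attained.

These two spaces meet on the Heisenberg group, realized as the hypersurface $\Im z=\abs{\zeta}^2$ in $\C^n\times\C$. Take an entire function which has exponential type in $z$ and is square-integrable on this hypersurface. On each line $\zeta=\text{const}$ it is a classical band-limited function. On the other hand, at each frequency $\lambda>0$ its Fourier transform in $\operatorname{Re}z$ belongs to the Fock space with weight $\ee^{-2\lambda\abs{\zeta}^2}$. It is therefore unclear which behaviour should prevail.

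\medskip

More generally, set $E=\C^n$ and $F=\R^m$, with $m\ge1$, and let $\Phi\colon E\times E\to F_\C$ be a hermitian mapping, linear in the first argument. Write $\Phi(\zeta)=\Phi(\zeta,\zeta)$. For $\lambda\in F'$, define the hermitian matrix $A_\lambda$ by $\langle\lambda,\Phi(\zeta,\zeta')\rangle=\langle A_\lambda\zeta\,\vert\,\zeta'\rangle$. The quadric $\{\Im z=\Phi(\zeta)\}$ is called a Siegel CR manifold if the open convex cone
\[
\Lambda_+=\{\lambda\in F'\colon A_\lambda>0\}
\]
is not empty. It is identified with the group $\Nc=E\times F$, whose product and antiholomorphic left-invariant vector fields are
\[
(\zeta,x)(\zeta',x')=(\zeta+\zeta',x+x'+2\Im\Phi(\zeta,\zeta')),\qquad
\overline Z_k=\partial_{\overline\zeta_k}-i\,\Phi(\zeta,e_k)\cdot\partial_x .
\]
Here $e_1,\dots,e_n$ is the canonical basis of $E$. For a compact subset $K$ of $F'$ and $p\in[1,\infty]$, the Paley--Wiener (or Bernstein) space $\PW^p_K$ consists of the $f\in L^p(\Nc)$ which are annihilated by the $\overline Z_k$ and whose Fourier transform in $x$ is supported in $E\times K$. The critical density is $\nu(K)$, where
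\[
\dd\nu(\lambda)=\frac{2^{n-m}}{\pi^{n+m}}\,\chi_{\Lambda_+}(\lambda)\det A_\lambda\,\dd\lambda .
\]
Sampling sets, interpolating sets and the Beurling densities $D^\pm$ are defined as usual (cf.\ Definition~\ref{def:sets}). The following works are the closest to ours.

\begin{itemize}
\item Landau in~\cite{Landau} proved the non-strict density inequalities for $n=0$. F\"uhr, Gr\"ochenig, Haimi, Klotz, and Romero in~\cite{FGHKR} extended them to a class of reproducing kernel Hilbert spaces which includes $\PW^2_K$.

\item Seip in~\cite{Seip} proved strict inequalities for the Fock space in one variable. Strict inequalities were later obtained for Gabor systems in~\cite{AFK,GOR}, for weighted Fock spaces in several variables in~\cite{GHOR}, and for coherent systems of homogeneous groups in~\cite{GRRV}.

\item Currey and Mayeli in~\cite{CM} exhibited a left-invariant space of (non-CR) functions on the Heisenberg group for which the integer lattice is both sampling and interpolating.

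\item Monguzzi, Peloso, and Salvatori in~\cite{MPS} introduced the spaces $\PW^2_K$ on the Heisenberg groups and proved a sampling theorem of Shannon type for them.

\item Calzi and Peloso in~\cite{CP2,CP3} studied the spaces $\PW^p_K$ on general Siegel CR manifolds, together with their Carleson and sampling measures.

\item The recent preprint~\cite{Crit} addresses the critical density for convex $K$ and $p\in\,]1,\infty[$. It shows that a sampling or interpolating set has critical density precisely when its translation hull contains a complete interpolating set.
\end{itemize}

As far as we know, it has not been decided whether complete interpolating sets, or sets of critical density, exist when $n\ge1$. We prove the following result.

\begin{main}
Assume that $n\ge1$. Take $p\in[1,\infty]$ and a compact subset $K$ of $\overline{\Lambda_+}$ with non-empty interior and negligible boundary. Assume that one of the following conditions holds:
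\begin{enumerate}
\item[\em(a)] $p=2$;
\item[\em(b)] $K$ is contained in the convex cone generated by finitely many elements of $\overline{\Lambda_+}$.
\end{enumerate}
Then, $D^-(\Gamma)>\nu(K)$ for every sampling set $\Gamma$ for $\PW^p_K$, and $D^+(\Gamma)<\nu(K)$ for every interpolating set $\Gamma$ for $\PW^p_K$. In particular, $\PW^p_K$ has no complete interpolating sets.
\end{main}

Condition (b) holds if $K\subseteq\Lambda_+$, if $K$ is a polytope, and for every $K$ if $m\le2$. Thus, the problem is settled in $L^2$ on all Siegel CR manifolds, and for all $p\in[1,\infty]$ on the Heisenberg groups. For general $K$ we also cover an interval of exponents around $2$. The case we leave open is described in~6.3.

The proofs in~\cite{AFK,GOR,GHOR,GRRV} deform the set by a dilation, and require well-localized kernels. The kernel of $\PW^2_K$ is not integrable, and dilations already destroy sampling on the real line. We keep $\Gamma$ fixed and translate the spectrum by $\pm\delta\lambda_0$, with $\lambda_0\in\Lambda_+$. Since $n\ge1$, this changes $\nu(K)$ by an amount of order $\delta$. The translation is implemented by cut-offs at the scale $\delta^{-1/2}$ in $\zeta$ alone, so that no decay in $x$ is needed. Such cut-offs are a familiar tool for magnetic Hamiltonians (cf.~\cite{AMS}), and the variation of $\nu(K)$ is an analogue of St\v{r}eda's formula~\cite{Streda}.

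The cut-offs destroy the CR property, and this cannot be repaired uniformly near $\partial\Lambda_+$. We repair it at distance at least $\eps$ from $\partial\Lambda_+$, which is possible when $\delta$ is small compared with $\eps$. The remaining frequencies account for a density of order $\eps^2$ only. It then suffices to choose $\eps^2\ll\delta\ll\eps$.

\medskip

In Section~\ref{sec:1}, we shall prove a mean value formula on $\Nc$ and introduce two kinds of reproducing operators. In Section~\ref{sec:2}, we shall prove the counting results we need, for all $p$. In Section~\ref{sec:3}, we shall decompose the cone $\Lambda_+$ and use this to approximate almost CR functions by CR functions. Sections~\ref{sec:4} and~\ref{sec:5} deal with sampling and interpolation, respectively. The Main Theorem follows from Theorems~\ref{teo:samp} and~\ref{teo:int} and Lemma~\ref{lem:kappa}. Section~\ref{sec:6} collects some complements.

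Throughout, $n\ge1$, $p\in[1,\infty]$, and $K\subseteq\overline{\Lambda_+}$ is compact, with non-empty interior and negligible boundary. The letters $c,C$ denote positive constants which depend only on $\Nc$, $K$, and $p$, unless subscripts indicate otherwise.

\section{General Definitions}\label{sec:1}

In this section we fix our notation and construct the reproducing operators which will be used later.

\medskip

We endow $\Nc$ with the Lebesgue measure and with a symmetric subadditive norm $a\mapsto\abs{a}$, homogeneous for the dilations $(\zeta,x)\mapsto(t\zeta,t^2x)$ (cf.~\cite{HS}). The balls $B(a,r)=\{b\colon\abs{a^{-1}b}<r\}$ have measure $v(r)=v(1)r^{2n+2m}$.

Fix $\lambda_0\in\Lambda_+$. A linear change of coordinates in $E$ multiplies all densities and $\nu$ by the same constant, so we shall assume that $A_{\lambda_0}=I$. We denote by $\sigma(\lambda)$ the least eigenvalue of $A_\lambda$. Then $\sigma(\lambda+t\lambda_0)=\sigma(\lambda)+t$, so that, by Fubini's theorem,
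\begin{equation}\label{eq:shell}
\abs{\{\lambda\in F'\colon \abs{\lambda}\le R,\ 0\le\sigma(\lambda)\le t\}}\le C_R\,t\qquad(R,t>0).
\end{equation}
We also set $K_0=K+[-1,1]\lambda_0$.

\begin{deff}\label{def:sets}
A subset $\Gamma$ of $\Nc$ is relatively separated if $\rel(\Gamma)=\sup_a\Card(\Gamma\cap B(a,1))$ is finite. Its Beurling densities are
\[
D^-(\Gamma)=\liminf_{r\to\infty}\inf_{a}\frac{\Card(\Gamma\cap B(a,r))}{v(r)},\qquad
D^+(\Gamma)=\limsup_{r\to\infty}\sup_{a}\frac{\Card(\Gamma\cap B(a,r))}{v(r)}.
\]
The same definitions apply to families, counting multiplicities. A relatively separated set $\Gamma$ is:
\begin{itemize}
\item sampling for $\PW^p_K$, with constant $M$, if $\norm{f}_p\le M\norm{f\vert_\Gamma}_{\ell^p}$ for every $f\in\PW^p_K$;
\item interpolating for $\PW^p_K$, with constant $M$, if every $\alpha\in\ell^p(\Gamma)$ equals $f\vert_\Gamma$ for some $f\in\PW^p_K$ with $\norm{f}_p\le M\norm{\alpha}_{\ell^p}$;
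\item complete interpolating if it is both sampling and interpolating.
\end{itemize}
In the first two cases we set $M_\Gamma=\max(1,M\rel(\Gamma)^{1/p})$.
\end{deff}

The elements of $\PW^p_K$ are smooth by Corollary~\ref{cor:Q} below. For $p=2$, a set is complete interpolating if and only if the corresponding reproducing kernels form a Riesz basis.

For a function $q$ on $\Nc$ we define
\[
(u\star q)(a)=\int_\Nc u(ab)q(b)\,\dd b,\qquad \widehat q(\zeta,\lambda)=\int_F\ee^{i\langle\lambda,x\rangle}q(\zeta,x)\,\dd x,
\]
and we define $u\star\mu$ analogously for a measure $\mu$. We denote by $\psi(T)$ the Fourier multiplier in $x$ which multiplies $\ee^{i\langle\lambda,x\rangle}$ by $\psi(\lambda)$. It commutes with the $\overline Z_k$ and with $u\mapsto u\star q$. We denote by $\Sp u$ the smallest closed set $H$ such that the Fourier transform of $u$ in $x$ is supported in $E\times H$. We write $\overline Zu=(\overline Z_1u,\dots,\overline Z_nu)$. Finally, we say that $u$ is \emph{tame} if it is smooth and all its derivatives have polynomial growth.

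If $\abs{k}$ decreases faster than every power of $\abs{a}$ (briefly, $k$ is rapidly decreasing), then $\sum_{\gamma\in\Gamma}\abs{k(\gamma^{-1}b)}\le C_k\rel(\Gamma)$ for every $b$. Interpolating between $p=1$ and $p=\infty$, we obtain
\begin{equation}\label{eq:trace}
\norm{(u\star k)\vert_\Gamma}_{\ell^p}\le C_k\rel(\Gamma)^{1/p}\norm{u}_p .
\end{equation}

The next result is the mean value property of holomorphic functions, with an explicit remainder.

\begin{lem}\label{lem:mean}
Let $\eta$ be a function on $E\times F'$ such that $\eta(\ee^{i\theta}\zeta,\lambda)=\eta(\zeta,\lambda)$ for every $\theta\in\R$. Assume that the formula
\[
\widehat{q^s}(\zeta,\lambda)=\ee^{s\langle\lambda,\Phi(\zeta)\rangle}\eta(\zeta,\lambda),\qquad s\in[0,1],
\]
defines a bounded family $(q^s)$ of Schwartz functions, and set $\psi(\lambda)=\int_E\eta(\zeta,\lambda)\,\dd\zeta$. Then, for every tame $u$ and every $a\in\Nc$,
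\[
(u\star q^1-\psi(T)u)(a)=2\sum_{k=1}^n\int_0^1\!\!\int_\Nc(\overline Z_ku)(a(t\zeta,x))\,\overline\zeta_k\,q^{t^2}(\zeta,x)\,\dd(\zeta,x)\,\dd t .
\]
\end{lem}

\begin{proof}
By left invariance, we may assume that $a$ is the identity. Set
\[
I(t)=\int_\Nc u(t\zeta,x)q^{t^2}(\zeta,x)\,\dd(\zeta,x),
\]
so that the left-hand side is $I(1)-I(0)$. Since $\partial_sq^s=i\Phi(\zeta)\cdot\partial_xq^s$, an integration by parts gives
\[
I'(t)=\int_\Nc\Big[\sum_k\big(\zeta_k\,\partial_{\zeta_k}u+\overline\zeta_k\,\partial_{\overline\zeta_k}u\big)-2it\,\Phi(\zeta)\cdot\partial_xu\Big]\,q^{t^2}(\zeta,x)\,\dd(\zeta,x),
\]
where the derivatives of $u$ are evaluated at $(t\zeta,x)$. Since $q^{t^2}$ is invariant under $\zeta\mapsto\ee^{i\theta}\zeta$, the terms $\sum_k\zeta_k\partial_{\zeta_k}u$ and $\sum_k\overline\zeta_k\partial_{\overline\zeta_k}u$ have the same integral. Hence the bracket may be replaced by $2\sum_k\overline\zeta_k(\overline Z_ku)(t\zeta,x)$.
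\end{proof}

From now on, $\omega$ is a fixed radial element of $C^\infty_c(E)$ with integral $1$.

\begin{cor}\label{cor:Q}
There are a Schwartz function $q_0$ and a positive measure $\mu_0$ on $\Nc$ such that, setting $Qu=u\star q_0$, the following hold:
\begin{enumerate}
\item[\em(1)] $\abs{Qu-u}\le\abs{\overline Zu}\star\mu_0$ for every tame $u$ with $\Sp u\subseteq K_0$;
\item[\em(2)] every $f\in\PW^p_{K_0}$ is tame and satisfies $f=Qf$ and $\norm{f}_\infty\le C\norm{f}_p$;
\item[\em(3)] there is a rapidly decreasing $k_0$ such that $(G\star\abs{q_0})\star\mu_0=G\star k_0$ for every $G\ge0$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:mean} with $\eta(\zeta,\lambda)=\psi(\lambda)\omega(\zeta)$, where $\psi\in C_c^\infty(F')$ equals $1$ near $K_0$. Set $q_0=q^1$, and let $\mu_0$ be the image of $2\abs{\zeta}\abs{q^{t^2}(\zeta,x)}\,\dd(\zeta,x)\,\dd t$ under $(\zeta,x,t)\mapsto(t\zeta,x)$. This gives (1). It also gives (3), since $\mu_0$ has finite moments of all orders.

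Now take $f\in\PW^p_{K_0}$. The averages of the left translates of $f$ against a test function are tame elements of $\PW^p_{K_0}$, so they are fixed by $Q$. Passing to the limit, we get $f=Qf$, whence (2).
\end{proof}

For $\psi\in C^\infty_c(\Lambda_+)$, define $P_\psi u=u\star p_\psi$, where
\[
p_\psi(\zeta,x)=\int\psi(\lambda)\,\ee^{-i\langle\lambda,x\rangle-\langle\lambda,\Phi(\zeta)\rangle}\,\dd\nu(\lambda).
\]
Up to a reflection, these are the test functions used in~\cite[Chapter 4]{CP1} to define Besov spaces of analytic type. Observe that $p_\psi$ is the function $q^1$ of Lemma~\ref{lem:mean} for
\begin{equation}\label{eq:eta}
\eta(\zeta,\lambda)=(2/\pi)^n\,\psi(\lambda)\det A_\lambda\,\ee^{-2\langle\lambda,\Phi(\zeta)\rangle}.
\end{equation}

\begin{cor}\label{cor:P}
Take $\psi,\psi'\in C^\infty_c(\Lambda_+)$. Then, the following hold:
\begin{enumerate}
\item[\em(1)] if $u\in L^p(\Nc)$, then $P_\psi u\in\PW^p_H$, where $H=\Supp\psi\cap\Sp u$;
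\item[\em(2)] $P_\psi f=\psi(T)f$ for every tame $f$ with $\overline Zf=0$, and $P_\psi P_{\psi'}=P_{\psi\psi'}$;
\item[\em(3)] if $0\le\psi\le1$, then $P_\psi$ is a self-adjoint contraction of $L^2(\Nc)$, and $\norm{p_\psi}_2^2=\int\psi^2\,\dd\nu$.
\end{enumerate}
\end{cor}

\begin{proof}
The functions $\ee^{i\langle\lambda,x\rangle-\langle\lambda,\Phi(\zeta)\rangle}$ are annihilated by $\overline Z$, hence so are the functions $a\mapsto p_\psi(a^{-1}b)$. This gives (1), and then (2) follows from Lemma~\ref{lem:mean}. If $0\le\psi\le1$, then $p_\psi(b^{-1})=\overline{p_\psi(b)}$, so that $P_\psi$ is self-adjoint. Its powers $P_\psi^{k+1}=\psi(T)^kP_\psi$ are uniformly bounded, so that it is a contraction. The norm of $p_\psi$ is given by Plancherel's formula in $x$.
\end{proof}

\section{Landau's Inequalities}\label{sec:2}

In this section we prove the non-strict density inequalities in the form we need. The method is that of Landau~\cite{Landau}. Since the kernels $p_\psi$ are Schwartz functions, all errors decay faster than every power of the radius, so that the exponent $p$ plays no role.

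\begin{lem}\label{lem:width}
Let $H$ be a compact subset of $\Lambda_+\cap K_0$, and take $\theta>\nu(H)$ and $k>0$. Then, for every sufficiently large $r$ and every $a\in\Nc$, there is a vector space $U$ of continuous functions with the following properties: $\dim U\le\theta v(r)$, and for every $f\in\PW^\infty_H$ there is $g\in U$ such that $\abs{f-g}\le r^{-k}\norm{f}_\infty$ on $B(a,r)$.
\end{lem}

\begin{proof}
Choose $\psi\in C_c^\infty(\Lambda_+)$ with values in $[0,1]$ and equal to $1$ near $H$, and $t\in\,]0,1[$, so that $t^{-2}\int\psi^2\,\dd\nu<\theta$. Let $P=P_\psi$, let $\chi$ be the characteristic function of $B(a,r+\sqrt r)$, and let $S=\chi P\chi$. The square of the Hilbert--Schmidt norm of $S$ is at most $v(r+\sqrt r)\int\psi^2\,\dd\nu$. Hence, for large $r$, the eigenfunctions of $S$ whose eigenvalue exceeds $t$ in absolute value span a space $U_0$ of dimension at most $\theta v(r)$. Define $U=PU_0$.

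Take $f\in\PW^\infty_H$ with $\norm{f}_\infty=1$, and set $\ell=\lceil C_0\log r\rceil$. Since $Pf=f$,
\[
f-PS^{\ell-1}(\chi f)=\sum_{i=0}^{\ell-1}(P\chi)^iP\big((1-\chi)f\big).
\]
On $B(a,r)$, the right-hand side is bounded in absolute value by
\[
\ell^2\,(1+\norm{p_\psi}_1)^{\ell}\int_{\abs{b}\ge\sqrt r/\ell}\abs{p_\psi(b)}\,\dd b,
\]
which is $o(r^{-k})$ for every fixed $C_0$. Further, $S^{\ell-1}(\chi f)$ lies within $t^{\ell-1}v(r+\sqrt r)^{1/2}$ of $U_0$ in $L^2(\Nc)$, and this is $o(r^{-k})$ if $C_0$ is large enough. Since $P$ maps $L^2(\Nc)$ into $L^\infty(\Nc)$, the assertion follows.
\end{proof}

We shall combine Lemma~\ref{lem:width} with the following elementary fact.
\begin{equation}\label{eq:riesz}
\parbox{0.82\textwidth}{If $U$ is a subspace of a finite-dimensional normed space $X$, and every $\alpha\in X$ lies within $\norm{\alpha}/2$ of $U$, then $U=X$.}
\end{equation}

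\begin{prop}\label{prop:landau}
The following hold:
\begin{enumerate}
\item[\em(1)] if $H$ is a compact subset of $\overline{\Lambda_+}\cap K_0$ and $\Gamma$ is sampling for $\PW^p_H$, then $D^-(\Gamma)\ge\nu(\Int H)$;
\item[\em(2)] if $\Gamma$ is interpolating for $\PW^p_K$, then $D^+(\Gamma)\le\nu(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $\psi\in C_c^\infty(\Int H)$ with values in $[0,1]$, and $t\in\,]0,1[$. Let $\chi$ be the characteristic function of $B(a,r-\sqrt r)$, and let $S=\chi P_{\psi^2}\chi=(P_\psi\chi)^*(P_\psi\chi)$. Then $0\le S\le I$ and, as $r\to\infty$,
\[
\Tr S\le v(r)\int\psi^2\,\dd\nu,\qquad
\Tr S^2\ge v(r-2\sqrt r)\int_{\abs{b}<\sqrt r}\abs{p_{\psi^2}(b)}^2\,\dd b\sim v(r)\int\psi^4\,\dd\nu .
\]
The eigenfunctions of $S$ with eigenvalue $>t$ span a space $U_0$ of dimension at least $\Tr S^2-t\Tr S$.

Assume that $\Card(\Gamma\cap B(a,r))<\dim U_0$. Then there is a unit vector $u\in U_0$ such that $f=P_{\psi^2}u\in\PW^p_H$ vanishes on $\Gamma\cap B(a,r)$. Since $u$ is supported in $B(a,r-\sqrt r)$ and $p_{\psi^2}$ is rapidly decreasing, $\norm{f\vert_\Gamma}_{\ell^p}=O(r^{-k})$ for every $k$, uniformly in $a$ and $u$. On the other hand, $\norm{\chi f}_2=\norm{Su}_2\ge t$, so that $C\norm{f}_p\ge\norm{f}_\infty\ge t\,v(r)^{-1/2}$. This is impossible for large $r$. Therefore,
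\[
D^-(\Gamma)\ge\int(\psi^4-t\psi^2)\,\dd\nu,
\]
and it suffices to let $t\to0$ and $\psi\uparrow\chi_{\Int H}$.

(2) For $\gamma\in\Gamma$, choose $f_\gamma\in\PW^p_K$ equal to $1$ at $\gamma$ and to $0$ on $\Gamma\setminus\{\gamma\}$, with $\sup_\gamma\norm{f_\gamma}_\infty<\infty$. Take $\delta\in\,]0,1]$, and consider the CR function $g(\zeta,x)=\ee^{i\delta\langle\lambda_0,x\rangle-\delta\abs{\zeta}^2}$. Every function $\alpha$ on $\Gamma\cap B(a,r)$ is the restriction of
\[
\sum_\gamma\alpha_\gamma\,f_\gamma\,g(\gamma^{-1}\,\cdot\,)\in\PW^\infty_{K+\delta\lambda_0},
\]
whose norm is $O(r^{2n+2m}\norm{\alpha}_{\ell^\infty})$. Since $K+\delta\lambda_0\subseteq\Lambda_+$, Lemma~\ref{lem:width} and~\eqref{eq:riesz} give $D^+(\Gamma)\le\nu(K+\delta\lambda_0)$. Now let $\delta\to0$.
\end{proof}

\section{Approximation by CR Functions}\label{sec:3}

In this section we show that, if $\overline Zu$ is small, then $u$ is close to a CR function, up to a term with few degrees of freedom per unit volume. For $p\ne2$, the constants depend on the way in which $K$ approaches $\partial\Lambda_+$.

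\begin{deff}
For $\eps\in\,]0,1]$, let $N_K(\eps)$ be the least number of sets into which $K$ can be split so that $A_\lambda+\eps I\le2(A_{\lambda'}+\eps I)$ whenever $\lambda$ and $\lambda'$ belong to the same set. Define
\[
\kappa(K)=\liminf_{\eps\to0^+}\frac{\log N_K(\eps)}{\log(1/\eps)},\qquad
\Theta(\eps)=N_K(\eps)^{\abs{1-2/p}},\qquad
K_\eps=\{\lambda\in K\colon\sigma(\lambda)\ge5\eps\}.
\]
\end{deff}

\begin{lem}\label{lem:kappa}
One has $\kappa(K)\le m$. If condition {\em(b)} of the Main Theorem holds, then $\kappa(K)=0$.
\end{lem}

\begin{proof}
For the first assertion, split $K$ into sets of diameter $c\eps$. For the second one, let $\lambda_1,\dots,\lambda_s\in\overline{\Lambda_+}$ generate a convex cone containing $K$. By Carath\'eodory's theorem, every $\lambda\in K$ can be written as $\sum_it_i\lambda_i$ with $t_i\in[0,C]$. Choose $c$ so that $c\sum_iA_{\lambda_i}\le I$. Split $[0,C]$ into $[0,c\eps]$ and dyadic intervals, and split $K$ according to the intervals which contain the $t_i$. This gives $N_K(\eps)\le C(\log(2/\eps))^s$.
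\end{proof}

\begin{prop}\label{prop:approx}
Take $\eps,\beta\in\,]0,1]$. Then, there are $\Psi\in C^\infty_c(\Lambda_+)$, a relatively separated family $(a_i)$ in $\Nc$, and functions $b_i$ on $\Nc$ such that $\sup_i\abs{b_i(a_i\,\cdot\,)}$ is rapidly decreasing,
\[
D^+((a_i))\le C\beta^{-2n-m}\eps^2,
\]
and the following hold for every tame $u$ with $u,\abs{\overline Zu}\in L^p(\Nc)$:
\begin{enumerate}
\item[\em(1)] if $\Sp u\subseteq K_\eps$, then $\norm{u-P_\Psi u}_p\le C\,\Theta(\eps)\,\eps^{-1/2}\norm{\overline Zu}_p$;
\item[\em(2)] if $\Sp u\subseteq K+[-\eps/2,0]\lambda_0$, then there are numbers $t_i$ with $\sup_i\abs{t_i}\le C_\eps\norm{u}_p$ and
\[
\Big\lVert u-P_\Psi u-\sum_it_ib_i\Big\rVert_p\le C\,\Theta(\eps)\big(\eps^{-1/2}\norm{\overline Zu}_p+\beta\norm{u}_p\big).
\]
\end{enumerate}
\end{prop}

The proof uses a Whitney decomposition of $\Lambda_+$ whose pieces are all brought to unit size by linear changes of variables. This technique is used in~\cite{BBGR} for symmetric cones and in~\cite{CP1} for homogeneous Siegel domains. Since $\Lambda_+$ need not be homogeneous, we replace invariant lattices with a slowly varying metric.

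For $\mu\in\Lambda_+$, define a norm on $F'$ by
\[
\norm{\lambda}_\mu=\norm{A_\mu^{-1/2}A_\lambda A_\mu^{-1/2}}+\abs{\lambda}.
\]

\begin{lem}\label{lem:whitney}
There are a sequence $(\mu_j)$ in $\Lambda_+$ and real functions $\varphi_j,\widetilde\varphi_j\in C_c^\infty(\Lambda_+)$ such that, setting $W_j(s)=\{\lambda\colon\norm{\lambda-\mu_j}_{\mu_j}<s\}$, the following hold:
\begin{enumerate}
\item[\em(1)] the sets $W_j(1/4)$ cover $\Lambda_+$ with bounded overlap, and $\sum_j\varphi_j^2=1$ on $\Lambda_+$;
\item[\em(2)] $\varphi_j$ is supported in $W_j(1/4)$, while $\widetilde\varphi_j$ is supported in $W_j(1/2)$ and equals $1$ on $W_j(1/4)$;
\item[\em(3)] the derivatives of order $k$ of $\varphi_j$ and $\widetilde\varphi_j$, measured with respect to $\norm{\,\cdot\,}_{\mu_j}$, are bounded by $C_k$;
\item[\em(4)] if $S\subseteq\Lambda_+$, $\sup_S\abs{\lambda}\le R$, and $A_\lambda\le4A_{\lambda'}$ for all $\lambda,\lambda'\in S$, then $S$ meets at most $C_R$ of the sets $W_j(1/4)$.
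\end{enumerate}
\end{lem}

\begin{proof}
If $\norm{\lambda-\mu}_\mu\le s<1$, then
\begin{equation}\label{eq:slow}
(1-s)A_\mu\le A_\lambda\le(1+s)A_\mu .
\end{equation}
In addition, comparable matrices $A_\mu$ give comparable norms $\norm{\,\cdot\,}_\mu$. Hence $4\norm{\,\cdot\,}_\mu$ is a slowly varying metric on $\Lambda_+$. By~\cite[Theorem 1.4.10]{Hormander}, such a metric admits a covering by unit balls with bounded overlap, and a subordinate partition of unity satisfying the estimates in (3). Dividing this partition by the square root of the sum of its squares, we obtain the $\varphi_j$. The $\widetilde\varphi_j$ are obtained by mollifying $\chi_{W_j(3/8)}$ at the scale of the John ellipsoid of $W_j(1/16)-\mu_j$.

To prove (4), fix $\mu\in S$. If $W_j(1/4)$ meets $S$, then $A_{\mu_j}$ and $A_\mu$ are comparable. Hence $W_j(1/4)$ is contained in $\{\lambda\colon\norm{\lambda}_\mu\le C_R\}$ and occupies a fixed proportion of its measure. The assertion follows from the bounded overlap.
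\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
\textsc{Step I.} Let $J$ be the set of $j$ such that $W_j(1/4)$ meets $K+[\eps/2,\eps]\lambda_0$. Applying Lemma~\ref{lem:whitney}(4) to the sets $K'+[\eps/2,\eps]\lambda_0$, where $K'$ runs through the pieces in the definition of $N_K(\eps)$, we see that $\Card J\le CN_K(\eps)$. For $j\in J$, set
\[
A_j=A_{\mu_j},\qquad\psi_j=\varphi_j(\,\cdot\,+\eps\lambda_0),\qquad\widetilde\psi_j=\widetilde\varphi_j(\,\cdot\,+\eps\lambda_0).
\]
The covering is locally finite, so that $\sum_{j\in J}\psi_j^2=1$ near $K+[-\eps/2,0]\lambda_0$. In addition, $\abs{\mu_j}\le C$ and, by~\eqref{eq:slow},
\[
A_j\ge\tfrac25\eps I,\qquad \tfrac12A_j\le A_\lambda+\eps I\le\tfrac32A_j\quad\text{on }\Supp\widetilde\psi_j .
\]
In particular, $\norm{\lambda}_{\mu_j}\le C$ on $\Supp\widetilde\psi_j$.

We say that $j$ is \emph{regular} if $A_j\ge4\eps I$, and \emph{singular} otherwise. If $j$ is regular, then $A_\lambda\ge A_j/4$ on $\Supp\widetilde\psi_j$. If $j$ is singular, then $\sigma<5\eps$ both on $\Supp\widetilde\psi_j$ and on $W_j(1/4)$, and $\det A_j\le C\eps$. Define $\Psi$ as the sum of the $\psi_j^2$ over the regular $j$.

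For regular $j$, let $\eta_j$ be given by~\eqref{eq:eta} with $\psi=\widetilde\psi_j$. For singular $j$, set
\[
\eta_j(\zeta,\lambda)=\widetilde\psi_j(\lambda)\det A_j\,\omega(A_j^{1/2}\zeta).
\]
In both cases $\int_E\eta_j\,\dd\zeta=\widetilde\psi_j$. Let $q_j^s$ be the corresponding functions of Lemma~\ref{lem:mean}, and set $M_ju=u\star q_j^1$.

\textsc{Step II.} By John's theorem, there is $L_j\in GL(F')$ such that $c\abs{\tau}\le\norm{L_j\tau}_{\mu_j}\le C\abs{\tau}$ for every $\tau\in F'$. Define
\[
\iota_j(\zeta,x)=(A_j^{1/2}\zeta,{}^tL_jx),\qquad\rho_j=\det A_j\,\abs{\det L_j},\qquad A^j_\tau=A_j^{-1/2}A_{L_j\tau}A_j^{-1/2}.
\]
Then $\iota_j$ is an isomorphism, with Jacobian $\rho_j$, of $\Nc$ onto the group associated with the matrices $A^j_\tau$, and $\norm{A^j_\tau}\le C\abs{\tau}$. The function $(\det A_j)^{-1}\widehat{q_j^s}(A_j^{-1/2}\xi,L_j\tau)$ equals
\[
(2/\pi)^n\,\widetilde\psi_j(L_j\tau)\det A^j_\tau\,\ee^{-(2-s)\langle A^j_\tau\xi\vert\xi\rangle}
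\qquad\big(\text{resp.\ }\ \widetilde\psi_j(L_j\tau)\,\omega(\xi)\,\ee^{s\langle A^j_\tau\xi\vert\xi\rangle}\big)
\]
if $j$ is regular (resp.\ singular). By Step I and Lemma~\ref{lem:whitney}(3), these functions stay in a bounded subset of the Schwartz space, independent of $j$, $s$, and $\eps$. Therefore,
\begin{equation}\label{eq:scaled}
q_j^s=\rho_j\;g_j^s\circ\iota_j,\qquad\text{where the $g_j^s$ are uniformly bounded in the Schwartz space.}
\end{equation}
In particular, $\int_\Nc\abs{\zeta}\abs{q_j^s(\zeta,x)}\,\dd(\zeta,x)\le C\norm{A_j^{-1/2}}\le C\eps^{-1/2}$. Then Lemma~\ref{lem:mean} shows that
\begin{equation}\label{eq:remainder}
\widetilde\psi_j(T)u-M_ju=\sum_{k=1}^nR_{j,k}\overline Z_ku
\end{equation}
for tame $u$, where each $R_{j,k}$ has norm at most $C\eps^{-1/2}$ on $L^q(\Nc)$ for every $q\in[1,\infty]$. By the same change of variables, the $\psi_j(T)$ are uniformly bounded on these spaces.

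\textsc{Step III.} Let $R_j$, $j\in J$, be linear operators of norm at most $t$ on every $L^q(\Nc)$. Then
\begin{equation}\label{eq:sum}
\Big\lVert\sum_{j\in J}\psi_j(T)R_j\psi_j(T)\Big\rVert_{L^p\to L^p}\le Ct\,\Theta(\eps).
\end{equation}
Indeed, the norm is at most $Ct\Card J$ for $p=1,\infty$. For $p=2$ it is at most $t$, by the Cauchy--Schwarz inequality and $\sum_j\psi_j^2\le1$. The general case follows by interpolation.

Now let $u$ be as in (2), so that $u=\sum_{j\in J}\psi_j(T)\widetilde\psi_j(T)\psi_j(T)u$. If $j$ is regular, then $\psi_j(T)M_j\psi_j(T)=P_{\psi_j^2}$. Applying~\eqref{eq:remainder} to the $\psi_j(T)u$ and using~\eqref{eq:sum}, we obtain
\begin{equation}\label{eq:main}
\Big\lVert u-P_\Psi u-\sum_{j\text{ singular}}\psi_j(T)M_j\psi_j(T)u\Big\rVert_p\le C\,\Theta(\eps)\,\eps^{-1/2}\norm{\overline Zu}_p .
\end{equation}
If $\Sp u\subseteq K_\eps$, then $\psi_j(T)u=0$ for singular $j$. This proves (1).

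\textsc{Step IV.} Let $j$ be singular, and define the symmetric set
\[
V_j=\iota_j^{-1}\big(\{(\xi,y)\colon\abs{\xi}\le\beta,\ \abs{y}\le\beta\}\big),
\]
whose measure is $c\beta^{2n+m}/\rho_j$. Set $o_j(b)=\sup_{b'\in V_j^2}\abs{q^1_j(b'b)-q^1_j(b)}$. The group laws in Step II have uniformly bounded coefficients, so that~\eqref{eq:scaled} and the mean value theorem give $\norm{o_j}_1\le C\beta$.

Choose a maximal family $(a_{j,l})_l$ such that the sets $a_{j,l}V_j$ are pairwise disjoint. Then the sets $a_{j,l}V_j^2$ cover $\Nc$, so that there is a Borel partition $(X_{j,l})_l$ of $\Nc$ with $X_{j,l}\subseteq a_{j,l}V_j^2$. Define
\[
M_j'u=\sum_l(M_ju)(a_{j,l})\,\chi_{X_{j,l}} .
\]
Then $\abs{M_j'u-M_ju}\le\abs{u}\star o_j$. By~\eqref{eq:sum}, replacing $M_j$ with $M'_j$ in~\eqref{eq:main} adds at most $C\Theta(\eps)\beta\norm{u}_p$ to the right-hand side. This gives (2), with
\[
i=(j,l),\qquad b_i=\psi_j(T)\chi_{X_{j,l}},\qquad t_i=(M_j\psi_j(T)u)(a_{j,l}).
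\]
There are finitely many singular $j$, and each $V_j$ is a bounded neighbourhood of the identity. Hence $(a_i)$ is relatively separated, and the $b_i$ and the $t_i$ satisfy the required bounds. Finally,
\[
D^+((a_i))\le\sum_{j\text{ singular}}\frac1{\abs{V_j}}\le C\beta^{-2n-m}\,\eps\sum_{j\text{ singular}}\abs{W_j(1/4)}\le C\beta^{-2n-m}\eps^2,
\]
where the last inequality follows from the bounded overlap and~\eqref{eq:shell}.
\end{proof}

\section{Sampling}\label{sec:4}

In this section we show that a sampling set for $\PW^p_K$ remains sampling when $K_\eps$ is pushed slightly into the cone.

\begin{teo}\label{teo:samp}
Assume that $\kappa(K)\abs{1-2/p}<1/2$. Then, $D^-(\Gamma)>\nu(K)$ for every sampling set $\Gamma$ for $\PW^p_K$.
\end{teo}

We need two lemmas. The first one is the place where the assumption $n\ge1$ produces a gain.

\begin{lem}\label{lem:gain}
There is $\eps_0\in\,]0,1]$ such that, whenever $0<\delta\le\eps\le\eps_0$,
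\[
\nu(\Int K_\eps+\delta\lambda_0)\ge\nu(K)+c\delta-C\eps^2\qquad\text{and}\qquad\nu(K-\delta\lambda_0)\le\nu(K)-c\delta .
\]
\end{lem}

\begin{proof}
On $K$ we have $\det A_\lambda\le C\sigma(\lambda)$. Since $\partial K$ is negligible, \eqref{eq:shell} implies that $\nu(\Int K_\eps)\ge\nu(K)-C\eps^2$.

Translating by $\pm\delta\lambda_0$ replaces the density $\det A_\lambda$ with $\det(A_\lambda\pm\delta I)$, or with $0$ if $A_\lambda\pm\delta I$ is not positive. The first translation does not decrease the density on $K$, and the second one does not increase it. Now fix a closed ball in $\Int K$. On this ball $\sigma$ is bounded away from $0$, so that, for small $\eps$, the ball lies in $\Int K_\eps$ and the density changes on it by at least $c\delta$.
\end{proof}

\begin{lem}\label{lem:cutoff}
Take $\delta\in\,]0,1]$. Then, there are a countable Borel partition $(Y_w)$ of $\Nc$ and tame functions $h_w$ such that the following hold:
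\begin{enumerate}
\item[\em(1)] $\abs{h_w}=1$ on $Y_w$;
\item[\em(2)] $\sum_w\abs{h_w}\le C$ and $\sum_w\abs{\overline Zh_w}\le C\sqrt\delta$;
\item[\em(3)] $\Sp(h_wf)\subseteq\Sp f-\delta\lambda_0$ for every $f\in L^p(\Nc)$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $E$ with $\R^{2n}$, and take $\phi\in C^\infty_c(E)$ equal to $1$ on $[0,1]^{2n}$. For $w\in\delta^{-1/2}\Z^{2n}$, set
\[
Y_w=\big(w+\delta^{-1/2}[0,1[^{2n}\big)\times F,\qquad h_w=h\big((w,0)^{-1}\,\cdot\,\big),\qquad h(\zeta,x)=\phi(\sqrt\delta\,\zeta)\,\ee^{-i\delta\langle\lambda_0,x\rangle}.
\]
Since $A_{\lambda_0}=I$,
\[
\overline Z_kh(\zeta,x)=\sqrt\delta\,\ee^{-i\delta\langle\lambda_0,x\rangle}\big(\partial_{\overline\zeta_k}\phi-\zeta_k\phi\big)(\sqrt\delta\,\zeta).
\]
The assertions follow, since $\overline Z_k$ is left-invariant, the supports of the $h_w$ have bounded overlap, and each $h_w$ is the product of $\ee^{-i\delta\langle\lambda_0,x\rangle}$ and a function of $\zeta$.
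\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:samp}]
Let $M$ be a sampling constant of $\Gamma$. Take $\eps\in\,]0,\eps_0]$ and set
\begin{equation}\label{eq:param}
\beta=\frac{c_0}{M_\Gamma\Theta(\eps)},\qquad\delta=\beta^2\eps,
\end{equation}
where $c_0\in\,]0,1/2]$ will be chosen independently of $\eps$ and $\Gamma$.

\textsc{Step I.} Let us prove that $\Gamma$ is sampling for $\PW^p_{K_\eps+\delta\lambda_0}$. Take $f$ in this space, and define
\[
u_w=h_wf,\qquad g_w=P_\Psi u_w,
\]
with the notation of Lemma~\ref{lem:cutoff} and Proposition~\ref{prop:approx}. Then $\Sp u_w\subseteq K_\eps$ and $g_w\in\PW^p_K$. In addition, $\overline Zu_w=f\,\overline Zh_w$, so that $\sum_w\abs{\overline Zu_w}\le C\sqrt\delta\,\abs{f}$.

For a family $(f_w)$ of functions, denote by $\norm{(f_w)}$ its norm in $\ell^p(L^p(\Nc))$, and by $\norm{(f_w)}_\Gamma$ the norm of $(f_w\vert_\Gamma)$ in $\ell^p(\ell^p(\Gamma))$. Lemma~\ref{lem:cutoff} and Proposition~\ref{prop:approx}(1) give
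\[
\norm{f}_p\le\norm{(u_w)},\qquad\norm{(u_w)}_\Gamma\le C\norm{f\vert_\Gamma}_{\ell^p},\qquad\norm{(u_w-g_w)}\le C\,\Theta(\eps)\beta\norm{f}_p .
\]
By Corollary~\ref{cor:Q}, $g_w-u_w=Q(g_w-u_w)+(Qu_w-u_w)$. Since $\abs{f}\le\abs{f}\star\abs{q_0}$, the same corollary shows that
\[
\sum_w\abs{Qu_w-u_w}\le C\sqrt\delta\,\abs{f}\star\mu_0\le C\sqrt\delta\,\abs{f}\star k_0 .
\]
Since $\sqrt\delta\le\Theta(\eps)\beta$, inequality~\eqref{eq:trace} then yields
\[
\norm{(g_w-u_w)}_\Gamma\le C\rel(\Gamma)^{1/p}\,\Theta(\eps)\beta\norm{f}_p .
\]
Applying the sampling inequality to each $g_w$, we conclude that
\[
\norm{f}_p\le\norm{(u_w-g_w)}+M\norm{(g_w)}_\Gamma\le CM\norm{f\vert_\Gamma}_{\ell^p}+Cc_0\norm{f}_p .
\]
It suffices to choose $c_0$ so that $Cc_0\le1/2$.

\textsc{Step II.} By Step I, Proposition~\ref{prop:landau}(1), and Lemma~\ref{lem:gain},
\begin{equation}\label{eq:quant}
D^-(\Gamma)\ge\nu(K)+\frac{c\,\eps}{M_\Gamma^2\,\Theta(\eps)^2}-C\eps^2\qquad(0<\eps\le\eps_0).
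\end{equation}
By assumption, $\eps\,\Theta(\eps)^2\to0$ along a sequence $\eps\to0$. Hence the right-hand side exceeds $\nu(K)$ for some $\eps$.
\end{proof}

Combining Theorem~\ref{teo:samp} with Proposition~\ref{prop:landau}(2) and Lemma~\ref{lem:kappa}, we obtain the following result.

\begin{cor}\label{cor:cis}
If $\kappa(K)\abs{1-2/p}<1/2$, then $\PW^p_K$ has no complete interpolating sets. This applies to every $K$ if $\abs{1-2/p}<1/(2m)$. In particular, $\PW^2_K$ has no Riesz basis of reproducing kernels.
\end{cor}

\section{Interpolation}\label{sec:5}

In this section we translate the spectrum in the opposite direction. Part of it may then leave the cone, and the frequencies near $\partial\Lambda_+$ can no longer be discarded. They are controlled by the second part of Proposition~\ref{prop:approx}.

\begin{teo}\label{teo:int}
Assume that $\kappa(K)\abs{1-2/p}<1/(2n+m+2)$. Then, $D^+(\Gamma)<\nu(K)$ for every interpolating set $\Gamma$ for $\PW^p_K$.
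\end{teo}

\begin{proof}
Let $M$ be an interpolation constant of $\Gamma$. Take $\eps\in\,]0,\eps_0]$, and define $\beta$ and $\delta$ by~\eqref{eq:param}, with a new constant $c_0\in\,]0,1/2]$. Observe that $\delta\le\eps/2$. We keep the notation of Proposition~\ref{prop:approx} and Lemma~\ref{lem:cutoff}.

\textsc{Step I.} Take a finitely supported $\alpha\in\ell^p(\Gamma)$. For every $w$, choose $f_w\in\PW^p_K$ such that $f_w=\alpha/h_w$ on $\Gamma\cap Y_w$, $f_w=0$ on $\Gamma\setminus Y_w$, and $\norm{f_w}_p\le M\norm{\chi_{Y_w}\alpha}_{\ell^p}$. Only finitely many $f_w$ are non-zero. Define
\[
u=\sum_wh_wf_w,\qquad G=\sup_w\abs{f_w}.
\]
Then $u$ is tame, $u\vert_\Gamma=\alpha$, and $\Sp u\subseteq K-\delta\lambda_0$. In addition,
\[
\abs{u}\le CG,\qquad\abs{\overline Zu}\le C\sqrt\delta\,G,\qquad G\le G\star\abs{q_0},\qquad\norm{G}_p\le M\norm{\alpha}_{\ell^p}.
\]
Hence $\abs{u-Qu}\le C\sqrt\delta\,G\star k_0$, by Corollary~\ref{cor:Q}.

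Set $g=P_\Psi u$, so that $g\in\PW^p_H$, where $H=(K-\delta\lambda_0)\cap\Supp\Psi$ is a compact subset of $\Lambda_+\cap K_0$. By Proposition~\ref{prop:approx}(2), there are numbers $t_i$ such that
\[
\Big\lVert u-g-\sum_it_ib_i\Big\rVert_p\le CM\,\Theta(\eps)\beta\norm{\alpha}_{\ell^p}.
\]
Since $Qg=g$,
\[
u-g-\sum_it_i\,Qb_i=(u-Qu)+Q\Big(u-g-\sum_it_ib_i\Big).
\]
Restricting to $\Gamma$ and using~\eqref{eq:trace}, we obtain
\begin{equation}\label{eq:quarter}
\Big\lVert\alpha-\Big(g+\sum_it_i\,Qb_i\Big)\Big\vert_\Gamma\Big\rVert_{\ell^p}\le Cc_0\norm{\alpha}_{\ell^p}\le\frac14\norm{\alpha}_{\ell^p},
\end{equation}
provided that $c_0$ is small enough. Furthermore, $\norm{g}_\infty+\sup_i\abs{t_i}\le C_\eps M\norm{\alpha}_{\ell^p}$.

\textsc{Step II.} Keep $\eps$ fixed, and take $\theta>\nu(H)$ and $k>2n+2m$. For $a\in\Nc$ and large $r$, let $U$ be the space given by Lemma~\ref{lem:width}, and let $U'$ be the span of the $Qb_i$ such that $a_i\in B(a,r+\sqrt r)$. Set $X=\ell^p(\Gamma\cap B(a,r))$, take $\alpha\in X$, and extend it by $0$ to $\Gamma$.

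On $B(a,r)$, the function $g$ differs from an element of $U$ by $O(r^{-k})\norm{\alpha}_{\ell^p}$. The same estimate holds for $\sum_it_iQb_i$ and $U'$, since $(a_i)$ is relatively separated and $\sup_i\abs{(Qb_i)(a_i\,\cdot\,)}$ is rapidly decreasing. These bounds are uniform in $a$ and $\alpha$, and $\dim X=O(r^{2n+2m})$. Therefore, by~\eqref{eq:quarter}, if $r$ is large then every $\alpha\in X$ lies within $\norm{\alpha}_{\ell^p}/2$ of the space of restrictions of $U+U'$. Then~\eqref{eq:riesz} gives
\[
\Card(\Gamma\cap B(a,r))\le\theta v(r)+\Card\{i\colon a_i\in B(a,r+\sqrt r)\}.
\]
Letting $r\to\infty$ and $\theta\to\nu(H)$, and using Proposition~\ref{prop:approx} and Lemma~\ref{lem:gain}, we find
\[
D^+(\Gamma)\le\nu(H)+D^+((a_i))\le\nu(K)-c\beta^2\eps+C\beta^{-2n-m}\eps^2 .
\]
By assumption, $\eps\,\Theta(\eps)^{2n+m+2}\to0$ along a sequence $\eps\to0$. By~\eqref{eq:param}, the right-hand side is then smaller than $\nu(K)$ for some $\eps$.
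\end{proof}

\section{Notes and Further Results}\label{sec:6}

\paragraph{6.1} The proof of Theorem~\ref{teo:samp} is quantitative. If $p=2$, then $\Theta=1$. Choosing $\eps$ in~\eqref{eq:quant} equal to a small multiple of $M_\Gamma^{-2}$, we obtain
\[
D^-(\Gamma)-\nu(K)\ge cM_\Gamma^{-4}.
\]
If $K\subseteq\Lambda_+$, we may fix $\eps$ so that $K_\eps=K$. The term $C\eps^2$ then disappears, and $D^-(\Gamma)-\nu(K)\ge cM_\Gamma^{-2}$ for every $p$. For comparison, the condition number of a square lattice in the Fock space is comparable to the inverse of the excess density (cf.~\cite{BGL}).

\paragraph{6.2} The assumptions on $\Int K$ and $\partial K$ were used only to match Proposition~\ref{prop:landau}(1) with Lemma~\ref{lem:gain}. For $p=2$, Proposition~\ref{prop:landau}(1) holds with $\nu(H)$ in place of $\nu(\Int H)$, by~\cite{FGHKR}. In the proof of Lemma~\ref{lem:gain}, one may then replace $\Int K_\eps$ with $K_\eps$, and the ball with a compact subset of $K\cap\Lambda_+$ of positive measure. Thus, for $p=2$, the Main Theorem holds for every compact subset of $\overline{\Lambda_+}$ of positive measure.

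\paragraph{6.3} One case remains open. If $m\ge3$ and $K$ touches a curved part of $\partial\Lambda_+$, then $\kappa(K)$ may be positive. In that situation Theorems~\ref{teo:samp} and~\ref{teo:int} give no information when $p$ is far from $2$. The loss occurs in~\eqref{eq:sum}, which is an estimate of cone multiplier type. We expect the conclusions to hold in this case too, but we have no proof.

\end{document}
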